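\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\UU}{\mathbb U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fX}{\mathfrak X}
\newcommand{\bx}{\mathbf x}
\newcommand{\ep}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
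\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Superconformal localization on arbitrary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saberi and Williams showed that a superconformal deformation localizes the higher Kac--Moody and Virasoro algebras of a twisted $\cN=2$ theory to a plane in $\C^2$. We prove a localization theorem for the deformation by any holomorphic section of a vector bundle, with central extensions given by explicit Berezin integrals. It produces the Virasoro and affine algebras on every smooth curve in a complex surface, and the $\cN=2$ and small $\cN=4$ algebras when there is more supersymmetry. We show that the deformed $\cN=2$ central extension remembers the conformal anomaly $a$ if and only if the curve is singular or nonreduced.
\end{abstract}

\maketitle
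\tableofcontents

\section{Introduction}

A four-dimensional $\cN=2$ superconformal theory contains a chiral algebra, with central charge $-12c$ and flavor level $-k/2$ \cite{Beem}. The other conformal anomaly, $a$, does not enter these formulas. Saberi and Williams \cite{SW} gave a geometric account of this correspondence. In the holomorphic twist, superconformal symmetry is enlarged to the holomorphic vector fields on $\C^{2|\cN-1}$, and flavor symmetry to a current algebra of the kind studied in \cite{FHK,GW}. Their main theorem concerns $\cN=2$ and the Maurer--Cartan element $z_2\partial_\ep$. It says that the deformed enveloping factorization algebras are trivial off the plane $z_2=0$, and are the Virasoro and Kac--Moody algebras on it.

Other smooth curves are discussed schematically in \cite[\S6.4]{SW}, at the level of sheaves and without central extensions. Singular and nonreduced curves are left open there, and \cite[\S6.5]{SW} predicts that $\cN=4$ supersymmetry leads to the small $\cN=4$ vertex algebra. Pimenov \cite{Pim} has since completed the computation of the Gelfand--Fuks cohomology of superspace. Bomans, Garner, Williams and Wu \cite{BGWW}, building on \cite{BW}, wrote the two $\cN=2$ central extensions in components and recovered the chiral algebra on the plane from $\lambda$-brackets. They ask for supergeometric formulas for these cocycles, and they propose studying the deformations $z_2^m\partial_\ep$.

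We treat these questions together. Let $X$ be a complex manifold of dimension $n$, let $E$ be a holomorphic vector bundle of rank $r\le n+1$, and let $s$ be a holomorphic section of $E$ with zero scheme $Z$. The section deforms the Lie algebra of vector fields and $\fg$-currents on the graded manifold $E[-1]$. In \S\ref{sec:cocycles} we attach a local cocycle $\phi_P$ of this algebra to each polynomial $P$ of degree $n-r+1$ in Chern classes and invariant polynomials on $\fg$. Write $\cF(X,E,s;P)$ for the twisted enveloping factorization algebra.

\begin{thm}\label{thm:main}
With this notation:
\begin{enumerate}
\item $\cF(X,E,s;P)$ is trivial away from $Z$.
\item Suppose that $E=L\oplus E'$ with $L$ a line bundle, and that $s=(f,s')$ with $f$ not identically zero on any component of $X$. Then $\phi_P$ is cohomologous to an explicit residue along $\{f=0\}$. If $f$ is transverse to the zero section, with zero locus $i\colon Y\hookrightarrow X$, then
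\[
\cF(X,E,s;P)\simeq i_*\cF(Y,E'|_Y,s'|_Y;P).
\]
\item For arbitrary $s$ and $p\in Z$, the algebra $\cF(X,E,s;P)$ is equivalent near $p$ to the pushforward of a factorization algebra that depends only on $P$, on $n-r$, and on the germ of the complex space $(Z,p)$.
\end{enumerate}
\end{thm}

The polynomial is the same on the two sides of (2). Four-dimensional theories have $n=2$ and $r=\cN-1$, and we parametrize their polynomials by
\begin{equation}\label{eq:P}
\begin{aligned}
P&=\tfrac c2\,c_1^2+2(a-c)\,c_2-\tfrac k4\,\kappa &&(\cN=2),\\
P&=2c\,c_1 &&(\cN=3),\\
P&=2c &&(\cN=4).
\end{aligned}
\end{equation}
Here $\kappa$ is an invariant quadratic form on $\fg$. The normalization is explained in Remark~\ref{rmk:norm}.

\begin{cor}\label{cor:4d}
Let $X$ be a complex surface, let $s=(f,0)$, and suppose that $f$ vanishes transversally along a curve $Y$.
\begin{itemize}
\item For $\cN=2$, the localized algebra on $Y$ is the Virasoro algebra of central charge $-12c$ together with the affine algebra of level $-k/2$.
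\item For $\cN=3$ and $\fg=0$, it is locally the $\cN=2$ superconformal algebra of central charge $-12c$.
\item For $\cN=4$, take $X=\C^2$, $f=z_2$, and the divergence-free algebra $\fX_4^{div}$ of \cite{SW}. The cohomology of the localized algebra on a disc lies in two degrees of a natural grading. Degree zero gives the universal small $\cN=4$ vertex algebra of central charge $-12c$, and degree one is a second copy of that vector space.
\end{itemize}
\end{cor}

The case $X=\C^2$, $f=z_2$ of the first item is the result of \cite{SW}; see Remark~\ref{rmk:compare} for a comparison of cocycles. The second item is stated in \cite[\S6.5]{SW} without proof or central charge. One might expect $a$ to drop out for every curve. Our second theorem shows exactly when it does.

\begin{thm}\label{thm:sing}
Let $f$ be a section of a line bundle on a complex surface, not identically zero on any component, and take $\cN=2$ and $\fg=0$. Consider the linear map sending $(a,c)$ to the class of $\phi_P$ in the local cohomology of the deformed algebra. This map is zero if $Z$ is empty. Its kernel is the line $c=0$ if $Z$ is nonempty, reduced and smooth. In every other case it is injective.
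\end{thm}

At an isolated singular point the new invariant is proportional to $(a-c)\mu$, where $\mu$ is the Milnor number. Along a multiple component it is the level of an additional abelian current.

Without odd directions, our cocycles are the Chern--Weil cocycles of \cite{FHK,GW,Wloc,GuiW}. What we add is an Euler form that is equivariant for all vector fields on $E[-1]$, including those that do not preserve its splitting. It is an integral form in the sense of Bernstein and Leites \cite{BL}, modelled on picture-changing operators \cite{Bel} and on the Mathai--Quillen formula \cite{MQ}. Localization then follows from the Poincar\'e--Lelong formula.

We fix definitions in \S\ref{sec:setup} and construct the cocycles in \S\ref{sec:cocycles}. Theorem~\ref{thm:main} and its corollary are proved in \S\ref{sec:local}, and Theorem~\ref{thm:sing} in \S\ref{sec:sing}. All of our statements concern symmetry algebras; we do not quantize field theories. For zero loci of higher codimension we obtain a global equivalence only when part (2) can be iterated.

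\section{Holomorphic symmetry algebras and their envelopes}\label{sec:setup}

We recall the objects involved, following \cite{CG,SW}. Signs follow the Koszul rule for total degree.

\subsection{The deformed local Lie algebra}

Let $\cX=E[-1]$ be the graded manifold with $\cO_\cX=\Sym(E^\vee[1])$. It has local coordinates $z^i$ of degree $0$ and $\ep^a$ of degree $-1$. The section $s$ defines the square-zero vector field $Q=\sum s^a\partial_{\ep^a}$. Every holomorphic vector field of degree one has this form. For a finite-dimensional Lie algebra $\fg$, put
\[
\fl=\mathrm{Der}(\cO_\cX)\ltimes(\fg\otimes\cO_\cX),\qquad
\cL=\big(\Omega^{0,\bullet}(X,\fl),\ \dbar+[Q,-]\big).
\]
Then $(\fl,[Q,-])$ is a bounded complex of holomorphic vector bundles on $X$, with $\cO_X$-linear differential, and $\cL$ is a local Lie algebra. For $X=\C^2$, $E$ trivial and $s=0$, it is the semidirect product of the algebras $\fX_\cN$ and $\mathcal G_\cN$ of \cite{SW}. Our equivalences restrict to each of the two factors.

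\subsection{Local cochains and local forms}

Let $\cK$ be a dg Lie algebra, with tautological element $\bx$ of degree one. Let $\Omega(\cK)$ be the space of formal power series without constant term in $\bx$ and its variation $d_V\bx$. It carries the Chevalley--Eilenberg differential $\delta$ and the anticommuting de Rham differential $d_V$. Let $\Omega^q(\cK)$ be the part of order $q$ in $d_V\bx$. Thus $\Omega^0(\cK)$ is the reduced Chevalley--Eilenberg complex. Filtering by the number of arguments and applying the formal Poincar\'e lemma gives
\begin{equation}\label{eq:poincare}
d_V\colon H^j(\Omega^0,\delta)\xrightarrow{\ \cong\ }H^{j+1}(\Omega^{\ge1},\delta+d_V).
\end{equation}
For abstract dg Lie algebras, with no continuity imposed on cochains, these groups are invariant under quasi-isomorphism.

Now let $\cK$ be a local Lie algebra. A form on its compactly supported sections is \emph{local} if each Taylor coefficient is the integral of a density-valued polydifferential operator. We allow distributions as coefficients of this operator. The Poincar\'e homotopy preserves locality, so \eqref{eq:poincare} gives $H^1_\loc(\cK)\cong H^2(\Omega_\loc^{\ge1}(\cK))$.

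\subsection{Enveloping factorization algebras}

A local cocycle $\phi$ of degree one defines the factorization algebra
\[
\UU_\phi(\cK)(U)=\Big(\bigoplus_{j\ge0}\Sym^j(\cK_c(U)[1]),\ d_{CE}+\phi\Big).
\]
Here $\phi$ acts by contraction, and tensor powers mean compactly supported sections over $U^j$. For a local cochain $\eta$ of degree zero, contraction with $e^\eta$ identifies the envelopes for $\phi$ and $\phi+\delta\eta$. This identification respects factorization products, because $\eta$ vanishes on arguments with disjoint supports. An \emph{equivalence} will mean a zigzag of maps that are quasi-isomorphisms on every open set.

\begin{lem}\label{lem:compare}
Let $\cK$ and $\cK'$ be Dolbeault complexes of bounded complexes of holomorphic vector bundles, on $X$ or on closed complex submanifolds. Suppose that a Lie map $\varphi\colon\cK\to\cK'$ is induced by a quasi-isomorphism of complexes of coherent sheaves on $X$. Then $\UU_{\varphi^*\phi}(\cK)\to\UU_\phi(\cK')$ is an equivalence. The same holds if the underlying complexes have finite filtrations, preserved by $\varphi$, whose graded pieces satisfy this hypothesis.
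\end{lem}

\begin{proof}
External tensor product of coherent analytic sheaves is exact. By the Dolbeault lemma, $\varphi^{\boxtimes j}$ is therefore a quasi-isomorphism of bounded complexes of fine sheaves on $X^j$. So it is a quasi-isomorphism on compactly supported sections over $U^j$. Take coinvariants for the symmetric group and filter the envelopes by $j$.
\end{proof}

\section{Central extensions from anomaly polynomials}\label{sec:cocycles}

We construct $\phi_P$ by integrating a characteristic form against an Euler form. A Hodge filtration ensures that the integral lies in $\Omega_\loc^{\ge1}$.

\subsection{Equivariant forms}

Write $\bx=(\xi,\alpha)$ for the vector field and current components, and put $\Xi=Q+\xi$. Let $\cA$ be the sheaf of differential forms on $\cX$, smooth along $X$, which are formal power series in the $d\ep^a$ and in the jets of $\bx$ and $d_V\bx$. Note that $d\ep^a$ has degree zero. An element of degree zero is invertible if its leading term, a smooth function on $X$, has no zeros.

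Let $\partial$ be the holomorphic de Rham differential of $\cX$, and define
\[
d=\partial+d_V,\qquad D'=\delta+\dbar+[\iota_\Xi,d],\qquad D=D'+d.
\]
Let $F^p\cA$ be the ideal of terms with at least $p$ factors $dz$, $d\ep$ or $d_V\bx$. On the subalgebra with no such factors, $D'=\delta+\dbar+\Xi$ is a Chevalley--Eilenberg differential. This subalgebra and its image under $d$ generate $\cA$, and $D'$ anticommutes with $d$. Hence $D'^2=D^2=0$. Both operators preserve $F$. Writing $\Xi^a=\Xi(\ep^a)$, we have $D'\ep^a=\Xi^a$ and $D(d\ep^a)=-d\Xi^a$.

\subsection{The Euler form}

Let $\cS$ be the top local cohomology of $\cA$ along $d\ep=0$, formed in each order in the jets, with distributions on $X$ allowed as coefficients. Locally it consists of fractions $\omega/(d\ep^1\cdots d\ep^r)^j$, where a term is zero if it has no pole in one of the $d\ep^a$. A change of frame of $E$ acts on the $d\ep^a$ by an invertible matrix and a nilpotent shift, so $\cS$ is globally defined. The operator $D$ acts by the quotient rule. We extend $F$ by counting each $1/d\ep^a$ as $-1$.

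Let $\pi_*$ be integration along the odd fibres \cite{BL}. It extracts the coefficient of $\ep^1\cdots\ep^r/(d\ep^1\cdots d\ep^r)$, written on the right, and does not depend on the frame. The operation $\int_X\pi_*$ kills the images of $\partial$ and $\dbar$. It also kills the image of any contraction, since a contraction either removes a $dz^i$ or differentiates in some $d\ep^a$ and leaves no simple pole there. As $[\iota_\Xi,d]=\iota_\Xi\partial-\partial\iota_\Xi-\iota_{d_V\Xi}$, we obtain
\begin{equation}\label{eq:stokes}
\int_X\pi_*D\omega=(\delta+d_V)\int_X\pi_*\omega .
\end{equation}

Choose a smooth connection on $E$ with $(1,0)$ connection form $\Gamma$. Put $g^a=d\ep^a+\sum_b\Gamma^a_b\ep^b$, and define
\[
e=\frac{Dg^1\cdots Dg^r}{g^1\cdots g^r}.
\]
For $r=0$ we take $e=1$.

\begin{lem}\label{lem:euler}
The form $e$ is a globally defined closed element of $F^0\cS$, of degree $r$. Changing $\Gamma$ changes it by an element of $D(F^0\cS)$.
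\end{lem}

\begin{proof}
Each $Dg^a$ lies in $F^1$ and is odd, so $D(Dg^a/g^a)=0$. Under a change of frame $\gamma$ we have $g\mapsto\gamma g$ and $Dg\mapsto\gamma Dg+(D\gamma)g$. Terms with a $g^a$ in the numerator vanish, and the two factors $\det\gamma$ cancel. For a path $\Gamma_\sigma$, apply the same formula on $X\times[0,1]$. The $d\sigma$ component is obtained by replacing one $Dg^a$ with $\sum_b\dot\Gamma^a_b\ep^b\in F^1$. Its integral is the required primitive.
\end{proof}

Define
\[
\tr_\cX\omega=\Big(\frac i{2\pi}\Big)^n\int_X\pi_*(\omega\,e).
\]
This lowers degree by $2(n-r)$ and filtration by $n-r$. By \eqref{eq:stokes}, it is a cochain map from $F^{n-r+1}\cA$ to $\Omega^{\ge1}_\loc(\cL)$.

\subsection{Chern forms}

Let $\cV$ be a graded holomorphic bundle on $\cX$ on which the vector fields act, such as $T\cX$. A $D$-connection $\nabla$ on $\cV\otimes\cA$ is \emph{admissible} if it agrees modulo $F^1$ with the action of $\delta+\dbar+\Xi$. One obtains such a connection by adding a smooth $(1,0)$ connection to this action. The curvature $R=\nabla^2$ lies in $F^1$, so $\ch_j=\str(R^j)/j!$ is a closed element of $F^j\cA$. Two admissible connections differ by an endomorphism in $F^1$. The usual transgression therefore changes $\ch_j$ by an element of $D(F^j\cA)$. We put $c_1=\ch_1$ and $c_2=\frac12\ch_1^2-\ch_2$.

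The next lemma removes an acyclic summand from these forms.

\begin{lem}\label{lem:split}
Let $\cV=\cV^0\oplus\cV^1$ be a smooth splitting into bundles generated in degrees $0$ and $1$, with $\cV^1$ of rank one. Let $\nu$ locally generate a smooth line subbundle of $\cV^0$, and suppose that $[Q,\nu]$ vanishes nowhere. For an admissible $\nabla_0$ with curvature $R_0$, there is a unique endomorphism $\Theta$ with
\[
\Theta\cV^0=0,\qquad \Theta\nabla_0\nu=-R_0\nu .
\]
The connection $\nabla=\nabla_0+\Theta$ is admissible. Its Chern forms are those of a connection on an even bundle of rank $\operatorname{rk}\cV^0-1$.
\end{lem}

\begin{proof}
The $\cV^1$ component of $\nabla_0\nu$ is invertible, so the conditions determine $\Theta$. They are unchanged when $\nu$ is rescaled, and $\Theta\in F^1$ because $R_0\in F^1$. We have $\nabla\nu=\nabla_0\nu$ and $\nabla^2\nu=0$. Thus $\nu$ and $\nabla\nu$ span a flat subbundle, and the supertraces can be computed on the quotient.
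\end{proof}

\subsection{The cocycles}

The current has curvature $D\alpha+\frac12[\alpha,\alpha]=d\alpha$. So an invariant polynomial of degree $j$ on $\fg$ gives a closed element of $F^j\cA$. Let
\[
P\in\C[\ch_1,\ch_2,\dots]\otimes\Sym(\fg^*)^\fg
\]
be homogeneous of degree $n-r+1$, where $\ch_j$ has degree $j$. Evaluating $P$ on $T\cX$ and on $d\alpha$ gives a closed element $P(R,d\alpha)$ of $F^{n-r+1}\cA$.

\begin{dfn}
Put $\Phi_P=\tr_\cX P(R,d\alpha)$, a closed local form of degree two. Let $\phi_P$ be a local cocycle corresponding to it under \eqref{eq:poincare}. We define $\cF(X,E,s;P)=\UU_{\phi_P}(\cL)$.
\end{dfn}

The class of $\phi_P$ does not depend on the connections. Hence neither does $\cF$, up to isomorphism. In coordinates, let $J$ be the matrix of $[\Xi,-]$ on the coordinate vector fields; it is minus the super Jacobian of $\Xi$.

\begin{prop}\label{prop:flat}
Let $X$ be open in $\C^n$, and let $E$ be trivial of rank $r\ge1$. Then one can take
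\begin{equation}\label{eq:flat}
\phi_P=\pm\Big(\frac i{2\pi}\Big)^n\int_X\int d^r\ep\ \ \Xi^1\,\partial\Xi^2\cdots\partial\Xi^r\ P(\partial J,\partial\alpha),
\end{equation}
where $\partial$ acts only in the $z$ variables and the sign depends only on $r$.
\end{prop}

\begin{proof}
Take $\Gamma=0$ and $\nabla=D+J$. Since $D'J+J^2=0$, we have $R=dJ$. Up to sign, the numerator of $P(R,d\alpha)\,e$ is $d\omega$, where $\omega=\Xi^1d\Xi^2\cdots d\Xi^rP(dJ,d\alpha)$. The form $\omega$ has exactly $n$ factors $dz$, $d\ep$ or $d_V\bx$, so only its $d^nz$ part contributes to the integral. Thus $\Phi_P$ is $d_V$ of \eqref{eq:flat}. The identity $\delta\Phi_P=0$ and the injectivity of $d_V$ on $\Omega^0$ show that \eqref{eq:flat} is a cocycle.
\end{proof}

For example, the cocycle on $\C^{2|3}$ is a multiple of $\int d^3\ep\,\Xi^1\partial\Xi^2\partial\Xi^3$. Formula \eqref{eq:flat} involves $Q$ only through $Q+\xi$. It is therefore the twist by $Q$ of a cocycle of the undeformed algebra.

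\begin{rmk}\label{rmk:compare}
The Virasoro extension in \cite{SW} is defined by a quadratic cochain containing $dz_2$. That cochain has nonzero weight under the inner derivation $\ep\partial_\ep$, so it cannot represent a nonzero class of the undeformed algebra. Up to a constant, it is the term of $\phi_{c_1^2}$ linear in $Q=z_2\partial_\ep$, restricted to vector fields with no $\partial_\ep$ component. The Kac--Moody cocycle of \cite{SW} is likewise a multiple of the restriction of $\phi_\kappa$ to currents.
\end{rmk}

\begin{rmk}\label{rmk:norm}
On vector fields that come from automorphisms of the bundle $E$, the form $\pi_*e$ is the determinant of the curvature of $E$. So $\phi_P$ has anomaly polynomial $c_r(E)P(TX-E)$. In the first line of \eqref{eq:P}, the values $(a,c)=(\frac5{24},\frac16)$ of a vector multiplet give the Todd polynomial $\frac1{12}(c_1^2+c_2)$. The values $(\frac1{24},\frac1{12})$ of a hypermultiplet give $-\hat A=\frac1{24}(c_1^2-2c_2)$ in degree two. For hypermultiplets in $V\oplus V^*$ the flavor term is $-\ch_2(V)$, that is, $k\kappa=2\tr_V$. The other two lines of \eqref{eq:P} reduce to the first, with $a=c$, when the Chern roots of $E'$ are set equal to $\frac12c_1(TX-L)$.
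\end{rmk}

\section{Superconformal localization along a divisor}\label{sec:local}

In this section we prove Theorem~\ref{thm:main}. Part (1) is immediate. Where $s^a\ne0$, multiplication by $\ep^a/s^a$ contracts $\fl$, and Lemma~\ref{lem:compare} applies to the map $0\to\cL$.

For part (2), write $E=L\oplus E'$ and $s=(f,s')$. Let $\ep$ be the odd coordinate along $L$ and $\Gamma$ the connection form on $L$. With a direct sum connection we have $e=e_Le'$.

\subsection{The residue formula}

We use the following facts about principal values \cite{HL}. A form $\beta$ which is locally a smooth form divided by a power of $f$ defines a current $[\beta]$. The assignment $\beta\mapsto[\beta]$ is $C^\infty$-linear, is the identity on smooth forms, and commutes with $\partial$. Put
\[
\Res\beta=\frac1{2\pi i}\big(\dbar[\beta]-[\dbar\beta]\big).
\]
The Poincar\'e--Lelong formula says that $\Res(df/f)$ is integration over the divisor of $f$, with multiplicities \cite{GH}.

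Let $\tilde f=\Xi(\ep)|_{\ep=0}$. This is $f$ plus a term linear in $\xi$, and we expand $1/\tilde f$ in powers of $\xi$.

\begin{prop}\label{prop:res}
Suppose that $f$ is not identically zero on any component. For every closed $\omega\in F^{n-r+1}\cA$ of even degree, $\tr_\cX\omega$ is cohomologous in $\Omega_\loc^{\ge1}(\cL)$ to
\[
\Big(\frac i{2\pi}\Big)^{n-1}\int_X\pi_*\Big(\omega\,\Res\Big(\frac{d\tilde f}{\tilde f}\Big)\frac{\ep}{d\ep}\,e'\Big).
\]
\end{prop}

\begin{proof}
We first work where $f\neq0$, with $d\ep$ inverted. Let $h=D'\ep=\Xi(\ep)$. Then $D'h=0$ and $D'(\ep/h)=1$, so $D\,d(\ep/h)=-d(1)=0$. Put
\[
g_h=h\,d(\ep/h)=d\ep-\frac{dh}h\,\ep,\qquad T=\Big(\Gamma+\frac{dh}h\Big)\frac\ep{d\ep}.
\]
Since $\ep^2=0$, we have $g=g_h(1+T)$ and $T^2=0$. Taking logarithmic derivatives gives
\[
e_L=\frac{Dg}g=\frac{Dh}h+DT .
\]
The term $Dh/h$ has no pole in $d\ep$, so $e_L=DT$ in local cohomology.

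There $\ep/d\ep$ is killed by both $\ep$ and $d\ep$, so we may replace $h$ by $\tilde f$ in $T$. The element $\ep/d\ep$ and the form $\Gamma+d\tilde f/\tilde f$ are independent of the frame of $L$. Thus $T$ is globally defined. It lies in $F^0$ and has poles of finite order along $f=0$ in each order in $\xi$.

The principal value commutes with every summand of $D$ except $\dbar$. Hence
\[
e_L=D[T]-2\pi i\,\Res\Big(\frac{d\tilde f}{\tilde f}\Big)\frac\ep{d\ep}.
\]
Multiply by $\omega$ and $e'$, integrate, and apply \eqref{eq:stokes}. The constant is $\frac i{2\pi}(-2\pi i)=1$.
\end{proof}

Setting $\xi=0$ already settles the Kac--Moody case for an arbitrary curve $Z=\sum m_jZ_j$. The deformed current algebra resolves $\fg\otimes\cO_Z$, and its cocycle is the sum over $j$ of $m_j$ times the affine cocycle of $Z_j$.

\subsection{Vector fields tangent to the divisor}\label{ssec:tangent}

Suppose that the divisor of $f$ is $mY$, with $Y$ smooth. Locally we can choose a coordinate $w$ and a frame of $L$ with $f=w^m$. Let $\cY=E'|_Y[-1]$, and let $i\colon\cY\to\cX$ be its embedding as $\{w=\ep=0\}$.

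Let $\fl'\subset\fl$ consist of all currents, together with the vector fields that preserve the ideal $(f,\ep)$. Locally the conditions on a vector field are
\[
\xi(w)\in(w,\ep),\qquad \xi(\ep)\in(w^m,\ep).
\]
So $\fl'$ is locally free over $\cO_X$. It contains $Q$, and its Dolbeault complex $\cL'$ is a local Lie algebra. Its vector fields are tangent to $\cY$. We therefore have maps of Lie algebras
\begin{equation}\label{eq:zigzag}
\cL\xleftarrow{\ j\ }\cL'\xrightarrow{\ q\ }i_*\cL_\cY ,
\end{equation}
where $\cL_\cY$ is the algebra attached to $(Y,E'|_Y,s'|_Y)$. For the same reason, when $\bx$ takes values in $\cL'$, the pullback $i^*$ of equivariant forms commutes with $D$.

On $\cL'$ we have $\tilde f=f(1+u)$ with $u$ smooth, so $\Res(d\tilde f/\tilde f)=m[Y]$. Multiplication by $[Y]\,\ep/d\ep$ restricts forms to $\cY$. Proposition~\ref{prop:res} now gives
\begin{equation}\label{eq:lelong}
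j^*\Phi_P\ \sim\ m\,\tr_\cY\big(i^*P(R,d\alpha)\big)\qquad\text{in }\Omega^{\ge1}_\loc(\cL').
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The first assertion is Proposition~\ref{prop:res}. For the second, take $m=1$ and let $I=(w,\ep)$.

The quotient $\fl/\fl'$ is the normal bundle $N$ of $\cY$. It has local generators $\partial_w$ and $\partial_\ep$, with $[Q,\partial_w]=-\partial_\ep$, so it is acyclic. The restriction map from $\fl'$ to the corresponding algebra on $\cY$ is surjective, with kernel $I\fl$. The complex $I$ is acyclic, since $Q$ maps $\ep$ to $w$ and $w$ is not a zero divisor. Locally $I\fl$ has a finite filtration whose quotients are shifts of $I$. So it too is acyclic, and both maps in \eqref{eq:zigzag} satisfy the hypothesis of Lemma~\ref{lem:compare}.

It remains to compare cocycles. The sequence
\[
0\to T\cY\to i^*T\cX\to N\to0
\]
is $\cL'$-equivariant. Give $T\cY$ an admissible connection pulled back along $q$. Give $N$ the connection of Lemma~\ref{lem:split} with $\nu=\partial_w$, which is flat. A smooth splitting of the sequence combines these into a triangular admissible connection on $i^*T\cX$. Its Chern forms are those of $T\cY$. By transgression and \eqref{eq:lelong}, the cocycle $j^*\phi_P$ is locally cohomologous to $q^*\phi_P^\cY$, where $\phi_P^\cY$ is the cocycle on $\cY$. Thus
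\[
\UU_{\phi_P}(\cL)\xleftarrow{\ \simeq\ }\UU_{j^*\phi_P}(\cL')\cong\UU_{q^*\phi_P^\cY}(\cL')\xrightarrow{\ \simeq\ }i_*\UU_{\phi_P^\cY}(\cL_\cY).\qedhere
\]
\end{proof}

\subsection{Independence of the presentation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Trivialize $E$ near $p$. If some component of $s$ has nonzero differential at $p$, apply part (2) near $p$. This lowers $n$ and $r$ by one and leaves $Z$ unchanged. After finitely many steps $ds(p)=0$, and then $n$ is the embedding dimension of $(Z,p)$.

We claim that such a minimal presentation is unique, given $(Z,p)$ and $n-r$. An isomorphism of germs of complex spaces lifts to a biholomorphism of their minimal ambient spaces. We may therefore suppose that two $r$-tuples $s$ and $s''$ generate the same ideal, say $s''=As$ and $s=Bs''$. For any constant matrix $C$ we have $s''=(A+C(1-BA))s$. At $p$ the matrix $1-BA$ is the identity on $\ker A$, so $C$ can be chosen to make $A+C(1-BA)$ invertible. (This last step is an argument of Mather.) The two triples $(X,E,s)$ are thus isomorphic near $p$, and so are their factorization algebras.
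\end{proof}

\subsection{The four-dimensional algebras}

We use the theorem that the twisted envelope of the Dolbeault complex of a $\frac12\mathbb N$-graded Lie conformal superalgebra, free over $\C[\partial]$, yields the enveloping vertex superalgebra of its central extension. This is due to \cite{CG} for affine algebras, to \cite{Wvir} for the Virasoro algebra, and to Nishinaka \cite{Nis} in general.

On a curve with $r=0$, the polynomial $\frac12\kappa$ gives the cocycle $\frac i{4\pi}\int\kappa(\alpha,\partial\alpha)$. We fix the sign with which cocycles enter the differential so that this has level one relative to $\kappa$. Its mode cocycle is then $\operatorname{res}\kappa(\alpha_1',\alpha_2)\,dz$. The polynomial $c_1^2$ gives $\frac i{2\pi}\int\xi'\partial\xi'$, with mode cocycle
\[
2\operatorname{res}\xi_1''\xi_2'\,dz=-2\operatorname{res}\xi_1'''\xi_2\,dz .
\]
So $c_1^2$ corresponds to central charge $-24$.

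\begin{proof}[Proof of Corollary~\ref{cor:4d}]
For $\cN=2$, apply Theorem~\ref{thm:main}(2). On $Y$ the form $c_2$ vanishes identically, so $P=\frac c2c_1^2-\frac k4\kappa$. This gives central charge $-12c$ and level $-k/2$.

For $\cN=3$ we obtain the vector fields on $\C^{1|1}$. They form the conformal superalgebra $W_1$, which is the centerless $\cN=2$ algebra.

For $\cN=4$, recall that $\fX_4^{div}$ is the two-term complex formed by the divergence map from vector fields to functions on $\C^{2|3}$. We pull the cocycle back along its projection to vector fields. Replace $\cL'$ by the subalgebra consisting of all functions, together with the vector fields that annihilate $w=z_2$ and $\ep$. The quotient is spanned over $\cO_\cX$ by $\partial_w$ and $\partial_\ep$, so it is acyclic. Restriction to $\cY$ commutes with divergence on this subalgebra, and its kernel is again filtered by copies of $I$. The subalgebra maps to $\cL'$, so the comparison of cocycles above still holds. By the filtered form of Lemma~\ref{lem:compare}, the localized algebra is the twisted envelope of the divergence complex $\cK$ on $\C^{1|2}$.

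Grade $\cK$ by the weight for $\ep^1\partial_{\ep^1}+\ep^2\partial_{\ep^2}$. In weights $-1,0,1$ the divergence is split surjective, with kernels of ranks $2,4,2$. These kernels form a subalgebra $\mathfrak s$. It is the Dolbeault complex of the conformal superalgebra $S_2$, the centerless small $\cN=4$ algebra. In weight two the divergence is, up to sign, $\partial_z\colon\Omega^{0,\bullet}\to\Omega^{0,\bullet}$. This is a de Rham complex.

Regrade by the sum of degree and weight. On a disc, the cohomology of $\mathfrak s_c[1]$ then lies in degree zero. The de Rham complex contributes a single odd class $\theta$ in degree one. Let $V$ be the symmetric algebra on the cohomology of $\mathfrak s_c[1]$. The spectral sequence for the number of factors begins with $V\oplus V\theta$. For the envelope of $\mathfrak s$ it begins with $V$, and degenerates for degree reasons. By naturality all differentials vanish on $V$, so the spectral sequence for $\cK$ degenerates too. This gives the stated description of the cohomology.

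Finally, the cocycle \eqref{eq:flat} is quadratic on $\C^{1|1}$ and on $\C^{1|2}$. Each of $W_1$ and $S_2$ has a one-dimensional space of central extensions, parametrized by the Virasoro central charge \cite{FK}. The Virasoro subalgebra consists of the fields $v\partial_z+\frac12v'\sum_b\ep^b\partial_{\ep^b}$. Put $x=-dv'$, the form $c_1$ of the curve. On $\C^{1|1}$ we have $\pi_*e=x/2$ and $c_1=x/2$. On $\C^{1|2}$ we have $\pi_*e=x^2/4$. In both cases $P\,\pi_*e=\frac c2x^2$, and the central charge is $-12c$.
\end{proof}

\section{Singular curves and the $a$ anomaly}\label{sec:sing}

We now take $n=2$, $E=L$ and $\fg=0$. Write $P=p_1c_1^2+p_2c_2$, so that $p_1=c/2$ and $p_2=2(a-c)$. Theorem~\ref{thm:sing} will follow from one vanishing statement and two nonvanishing statements.

\subsection{Smooth curves}

\begin{prop}\label{prop:smooth}
If $Z$ is empty, every $\phi_P$ is exact. If $f$ is transverse to the zero section, $\phi_{c_2}$ is exact.
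\end{prop}

\begin{proof}
Off $Z$, the element $D(\ep/f)$ has leading term $1$. So $\lambda=(\ep/f)/D(\ep/f)$ is defined there, and $D\lambda=1$. A closed $\omega\in F^2\cA$ that vanishes near $Z$ is therefore equal to $D(\lambda\omega)$, and $\tr_\cX\omega$ is exact. This proves the first claim.

For the second, choose a smooth line subbundle of $TX$ near $Z$ that is transverse to $Z$. Apply Lemma~\ref{lem:split} to $T\cX$, and extend $\Theta$ to $X$ using a cutoff. Near $Z$ the Chern forms are then those of a line bundle, so $c_2$ vanishes there.
\end{proof}

\subsection{Boundary cocycles}

To show that a local class is nonzero, we evaluate it on sections that are not compactly supported. Let $\cK$ be a local Lie algebra on a ball $B$. Let $\rho\in C_c^\infty(B)$ be a radial function equal to one on a smaller ball, and let $\Sigma$ be a closed spherical shell containing the support of $d\rho$. Write $\cK(\Sigma)$ for the dg Lie algebra of germs of sections along $\Sigma$. It is a quotient of $\cK(B)$. For a local form $\eta=\int\omega$ with a chosen density $\omega$, put $\eta_\rho=\int\rho\,\omega$. This is a form on $\cK(B)$.

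\begin{lem}\label{lem:shell}
Let $\mathbf d$ denote $\delta$ or $\delta+d_V$. If $\Phi=\mathbf d\eta$ as local forms, then $\Phi_\rho-\mathbf d(\eta_\rho)$ descends to $\cK(\Sigma)$.
\end{lem}

\begin{proof}
The difference is $\int\rho\,\beta$, for a density $\beta$ whose integral vanishes on compactly supported arguments. Suppose that an argument $x$ vanishes near $\Sigma$. Then $\rho$ is locally constant near the support of $x$, so $\rho\,\beta(x,\dots)=\beta(\rho x,\dots)$. The other arguments can be cut off outside the support of $\rho$ without changing this density. Hence its integral is zero.
\end{proof}

\subsection{Multiple components}

\begin{prop}\label{prop:multiple}
Let $f=w^m$ on a ball $B$ with coordinates $(z,w)$, where $m\ge1$. If $\phi_P$ is exact on $B$, then $p_1=0$ and $(m-1)p_2=0$.
\end{prop}

\begin{proof}
Use the notation of \S\ref{ssec:tangent} and the connection $D+J$. By \eqref{eq:lelong}, the cocycle $j^*\phi_P$ is cohomologous to
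\[
\psi=\frac{mi}{2\pi}\int_YP(J,\partial J),
\]
where $P(-,-)$ is the polarization of $P$. So $\psi=\delta\eta$ for a local cochain $\eta$ on $\cL'$. By Lemma~\ref{lem:shell}, the cochain $\psi_\rho-\delta(\eta_\rho)$ descends to $\cL'(\Sigma)$. Its differential $\delta(\psi_\rho)$ is therefore exact on $\cL'(\Sigma)$.

The density of $\psi$ is supported on $Y$, so $\delta(\psi_\rho)$ descends further to $\cL'(\Sigma\cap Y)$. The complex $\fl'$ is acyclic off $Y$, so the map $\cL'(\Sigma)\to\cL'(\Sigma\cap Y)$ is a quasi-isomorphism. Hence $\delta(\psi_\rho)$ is exact on $\cL'(\Sigma\cap Y)$.

We restrict it to the subalgebra of germs
\[
v(z)\partial_z+u(z)(w\partial_w+m\ep\partial_\ep),\qquad u,v\in\C[z,z^{-1}],
\]
all of which commute with $Q$. Along $\cY$ the matrix $J$ is triangular, with diagonal entries $-v'$, $-u$ and $-mu$. Put $x=-dv'$ and $y=-du$. The total Chern class is $(1+x)(1+y)/(1+my)$, so
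\begin{equation}\label{eq:levels}
P=p_1x^2-(m-1)(2p_1+p_2)\,xy+(m-1)\big((m-1)p_1+mp_2\big)y^2 .
\end{equation}
By Stokes' theorem, $\delta(\psi_\rho)$ is $\pm m$ times the residue cocycle attached to this quadratic form.

On the Witt algebra $\{u=0\}$ it is a nonzero multiple of $p_1\operatorname{res}v_1'\,dv_2'$. The Gelfand--Fuks cocycle is not exact, so $p_1=0$. On the abelian subalgebra $\{v=0\}$ it is then a nonzero multiple of $(m-1)p_2\operatorname{res}u_1\,du_2$. An exact cocycle on an abelian Lie algebra is zero, so $(m-1)p_2=0$.
\end{proof}

Thus $m$ times \eqref{eq:levels} gives the central terms of the stress tensor and the rotation current for the deformations $z_2^m\partial_\ep$ proposed in \cite{BGWW}.

\subsection{Isolated singular points}

\begin{prop}\label{prop:milnor}
Let $p$ be a singular point of $Z$ near which $Z$ is reduced. Then $\phi_{c_2}$ is not exact on a small ball $B$ about $p$.
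\end{prop}

\begin{proof}
Trivialize $L$ and write $f_i=\partial f/\partial z^i$. Choose $B$ so small that $p$ is the only critical point of $f$, and each branch of $(Z\cap B)\setminus\{p\}$ lies in a punctured disc of the normalization. By the Nullstellensatz we may also assume that $v(f)=f^M$ for a holomorphic vector field $v$ on $B$ and an integer $M\ge2$.

\smallskip
\emph{Step 1: a compactly supported representative.}
On $B\setminus\{p\}$, apply Lemma~\ref{lem:split} with
\[
\nabla_0=D+J,\qquad \nu=\frac{\bar f_1\partial_1+\bar f_2\partial_2}{|df|^2}.
\]
Put $\nabla=\nabla_0+\chi\Theta$, where $\chi$ is zero near $p$ and one outside a small ball $K$. Then $c_2(\nabla)$ is supported in $K$. By \eqref{eq:stokes}, $\Phi=\tr_\cX c_2(\nabla)$ is a closed form on the Lie algebra $\cL(B)$ of all sections.

\smallskip
\emph{Step 2: if $\Phi$ has a local primitive, it is exact on $\cL(B)$.}
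Suppose that $\Phi=(\delta+d_V)\eta$ with $\eta\in\Omega^{\geq 1}_\loc$. Take $\rho=1$ near $K$. By Lemma~\ref{lem:shell}, the closed form $\zeta=\Phi-(\delta+d_V)\eta_\rho$ descends to $\cL(\Sigma)$.

The curve $Z$ is smooth near $\Sigma$, and open Riemann surfaces are Stein. So \eqref{eq:zigzag} shows that $\cL(\Sigma)$ is quasi-isomorphic to the Lie algebra $\mathfrak h$ of germs of holomorphic vector fields on $Z$ along $\Sigma\cap Z$. Let $y$ be a coordinate on each branch. For every germ $b$ we have
\[
2b\,\partial_y=[\partial_y,yb\,\partial_y]-[y\partial_y,b\,\partial_y].
\]
Thus $\mathfrak h$ is perfect and $H^1(\mathfrak h)=0$. By \eqref{eq:poincare}, $\zeta$ is exact. Hence $\Phi$ is exact in $\Omega^{\ge1}(\cL(B))$.

\smallskip
\emph{Step 3: a test family.}
Let $A=\C[[t]][\tau]$, with $t$ of degree zero, $\tau$ of degree one, and $\delta t=t^M\tau$. Put
\[
u=\sum_{j=0}^{M-1}t^jf^{M-1-j},\qquad \xi=\tau(v+u\,\ep\partial_\ep)-t\,\partial_\ep .
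\]
Then $D'z^i=\tau v^i$ and $D'\ep=f-t+\tau u\ep$. Since $\tau^2=0$, we have $D'^2z^i=0$ and
\[
D'^2\ep=\tau\big(f^M-t^M-u(f-t)\big)=0 .
\]
So $\xi$ is a Maurer--Cartan element with coefficients in the maximal ideal of $A$. Pull $\Phi$ back to the de Rham complex of $A$.

In that complex, the elements of $\Omega^{\ge1}$ of degree one are the forms $b(t)\,d_Vt$. The coefficient of $d_V\tau$ in the differential of such a form is $\pm t^Mb(t)$. It is therefore enough to show that the coefficient of $t^{M-1}d_V\tau$ in the pullback of $\Phi$ is nonzero.

\smallskip
\emph{Step 4: the coefficient.}
We may set $\tau=d_Vt=0$ in the integrand. The formula for $\Theta$, the Bianchi identity and $DJ=dJ-J^2$ show that the curvature of $\nabla$ is a power series in $J$, $dJ$ and the $\xi(z^i)$, with smooth coefficients. Also $e=-d\Xi(\ep)/d\ep$. With $\tau=d_Vt=0$, none of these depends on the term $-t\partial_\ep$ of $\xi$. Hence the coefficient of $d_V\tau$ is $\Lambda(v+u\,\ep\partial_\ep)$, for a linear functional $\Lambda$ independent of $t$. The coefficient of $t^{M-1}$ in this is $\Lambda(\ep\partial_\ep)$.

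The Jacobian of $\ep\partial_\ep$ is constant. So in $\Lambda(\ep\partial_\ep)$ the factor $\ep$ required by $\pi_*$ can come only from $e$, and
\[
\Lambda(\ep\partial_\ep)=\pm\Big(\frac i{2\pi}\Big)^2\int_Bc_2(\nabla)\big|_{\bx=d_V\bx=0}.
\]
At $\bx=d_V\bx=0$ we have $J\partial_i=-f_i\partial_\ep$. It follows that $\Theta\partial_\ep=\pm\beta\,\partial_\ep$, where $\beta=\partial\log|df|^2$. So $\nabla$ is triangular. Its diagonal curvatures are zero on $TX$ and $\pm\varpi$ on $\partial_\ep$, where $\varpi=(\partial+\dbar)(\chi\beta)$. Thus $c_2(\nabla)=\varpi^2$. For a sphere $S$ enclosing $K$, Stokes' theorem and the Bochner--Martinelli formula \cite[Ch.~5]{GH} give
\[
\Lambda(\ep\partial_\ep)=\pm\Big(\frac i{2\pi}\Big)^2\int_S\beta\wedge\dbar\beta=\pm\deg_p(f_1,f_2)=\pm\mu .
\]
The Milnor number $\mu=\dim\cO_p/(f_1,f_2)$ is positive. So $\Phi$ is not exact on $\cL(B)$, and by Step 2 it has no local primitive.
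\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
Suppose that $Z$ is nonempty and that $\phi_P$ is exact. Near a general point of a component of multiplicity $m$ we have $f=w^m$. Proposition~\ref{prop:multiple} gives $p_1=0$, and also $p_2=0$ if some component is multiple. If $Z$ is reduced and singular, Proposition~\ref{prop:milnor} gives $p_2=0$. The remaining assertions are Proposition~\ref{prop:smooth}.
\end{proof}

\begin{rmk}
The top coefficient found in Step 4 is that of $\pm\delta\log t^\mu$, and $t^\mu$ is the discriminant of the family $f=t$. This is a local counterpart of the discriminant term in Riemann--Roch for degenerating curves \cite{Del}.
\end{rmk}

\begin{rmk}
The cocycles $\phi_{c_1^2}$ and $\phi_{c_2}$ on the undeformed $\C^{2|1}$ are also independent in cohomology. Indeed, a primitive of $\phi_P$ may be taken to have weight zero for $\ep\partial_\ep$. Each argument has weight at most one, and $Q$ has weight $-1$. So substituting $Q+\bx$ in the primitive produces finitely many terms in each order, and gives a primitive for every $f$. Theorem~\ref{thm:sing} then forces $P=0$. Thus \eqref{eq:flat} supplies the two supergeometric cocycles asked for in \cite{BGWW}, in agreement with the dimension computed in \cite{Pim}.
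\end{rmk}

\end{document}
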